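\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{explanation}{Explanation}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\unif}{unif}
\DeclareMathOperator{\bits}{bits}
\DeclareMathOperator{\Fub}{Fub}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\rem}{\vartriangleleft}
\newcommand{\res}{{\restriction}}

\begin{document}

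\title[Exchanging Integrals and Category Quantifiers]
{Exchanging Integrals and Category Quantifiers Without Cardinal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, consistently, the theorems of Fubini--Tonelli and of
Kuratowski--Ulam both hold without joint measurability, in all finite
dimensions at once. In dimension two this is possible with
$2^{\aleph_0}=\aleph_3$, which is optimal, and also with
$\cov(\N)<\unif(\N)$. The tool is a c.c.c.\ forcing that adds Cohen
reals and random reals with prescribed partial memories. The memories
may form cycles.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Friedman \cite{Friedman}, it is consistent that the two
iterated integrals of a non-negative function on the unit square agree
whenever both exist, even if the function is not measurable.
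Sierpi\'nski \cite{Sierpinski} had refuted this under CH. Freiling
\cite{Freiling} connected the statement with his axiom of symmetry for
null sets: for every map $F$ from the reals to the null sets there are
$x\ne y$ with $x\notin F(y)$ and $y\notin F(x)$. Shipman \cite{Shipman}
treated functions of more variables. For the counterpart for Baire
category, and for other ideals, see \cite{RZ,CL}.

The statement for measure follows from $\unif(\N)<\cov(\N)$, which holds
in the random model. The statement for category follows from
$\unif(\M)<\cov(\M)$, which holds in the Cohen model. These two cardinal
conditions exclude each other, because of Rothberger's inequalities
$\cov(\N)\le\unif(\M)$ and $\cov(\M)\le\unif(\N)$. This leaves two
questions, which to our knowledge have remained open. Can the statements
for measure and for category hold together? Are the cardinal conditions
necessary?

We answer the first question positively and the second negatively,
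relative to the consistency of ZFC alone. Both statements can hold in
all finite dimensions (Theorem~\ref{4.2}). In dimension two both can hold
with $2^{\aleph_0}=\aleph_3$, the least possible value
(Theorem~\ref{4.3}), and either cardinal condition can be replaced by the
opposite strict inequality (Theorem~\ref{4.4}).

\smallskip

The starting point is an idea of Mildenberger and Shelah
\cite[Section~2]{MS}, which builds on \cite{Sh592,Sh619}. They label each
Cohen real with a set of indices of random reals. A random real remembers
those Cohen reals whose labels omit its index, and it is caught by the
null sets coded by the others. In this way a question about null sets
becomes a question about covering by labels. Their forcing is a finite
support iteration, and in its extension the reals are the union of a
chain of null sets, so Friedman's statement fails there. We keep the
labels, use them for category as well as for measure, and give up the
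order of iteration.

The closest earlier construction without such an order is Brendle's
shattered iteration \cite{Brendle}. It adds Cohen reals over parts of a
measure algebra and gives
$\aleph_1<\cov(\M)=\unif(\N)<\cov(\N)=\unif(\M)$. We define our forcing
directly from a $\sigma$-ideal, and we use no theorem from these papers.

\smallskip

Section~\ref{S1} derives the exchange theorems from the existence of
free sets. In Section~\ref{S2} we state the forcing theorem and prove it,
except for the countable chain condition, which is proved in
Section~\ref{S3}. Section~\ref{S4} supplies three patterns of memories and
thus the three models.

\begin{notation}
The reals are $2^\omega$, with the coin tossing measure. Countable powers
of $2$ and of $2^\omega$ carry the product measure and topology. We write
$\N$ and $\M$ for the ideals of null sets and of meagre sets. For such an
ideal $\I$, $\unif(\I)$ is the least size of a set of reals outside $\I$,
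and $\cov(\I)$ is the least number of members of $\I$ needed to cover the
reals. We write $\Av_{a\in T}$ for the arithmetic mean over a non-empty
finite set $T$. Standard facts about forcing and about $\N$ and $\M$ can
be found in \cite{Jech,BJ}.
\end{notation}

\section{Exchanging Integrals by Means of Free Sets}\label{S1}

In this section we work in ZFC and reduce our task to a statement about
set mappings.

\begin{definition}\label{1.1}
1) Let $f\colon(2^\omega)^n\to[0,\infty]$ be arbitrary. Put $f_0=f$ and
\[
f_{k+1}(x_{k+1},\dots,x_{n-1})=\int f_k(x_k,\dots,x_{n-1})\,dx_k .
\]
The left side is defined if the integrand is defined for almost all $x_k$
and is Lebesgue measurable in $x_k$. If the number $f_n$ is defined, it is
the iterated integral of $f$ for this order of the variables. The other
orders are treated in the same way. $\Fub(n)$ says that for every $f$, any
two of its iterated integrals that exist are equal.

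\smallskip

2) For $f\colon(2^\omega)^n\to\{0,1\}$ we replace the integral by the
category quantifier. Now $f_{k+1}(x_{k+1},\dots,x_{n-1})$ is defined if
$f_k(\cdot,x_{k+1},\dots,x_{n-1})$ is defined on a comeagre set and has
the Baire property. Its value is $1$ if this function equals $1$ on a
non-meagre set, and $0$ otherwise. $\KU(n)$ says that for every $f$, any
two orders of the variables for which the final value is defined give the
same value.

\smallskip

3) A set $H$ is free for a set mapping $F$ on $n$-element sets if
$x\notin F(u)$ whenever $u\in[H]^n$ and $x\in H\setminus u$. For
$\I\in\{\N,\M\}$, $\Fr_\I(n,\mu)$ says that every
$F\colon[2^\omega]^n\to\I$ has a free set of size $\mu$.
\end{definition}

So $\Fr_\N(1,2)$ is Freiling's axiom. The use of the law of large numbers
in the next proof goes back to the case of two variables, see
\cite{Freiling}.

\begin{proposition}\label{1.2}
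For $n\ge2$, $\Fr_\N(n-1,n)$ implies $\Fub(n)$, and $\Fr_\M(n-1,n)$
implies $\KU(n)$. For $n=2$ both implications can be reversed.
\end{proposition}

\begin{proof}
Taking finite unions, we get the following from $\Fr_\I(n-1,n)$, for
every countable power $Z$ of $2^\omega$.

\begin{itemize}
\item[$(*)$] Suppose that a subset of $Z$ that lies in $\I$ is attached to
each $k<n$ and each tuple $(z^l)_{l\ne k}$ from $Z$. Then there are
$z^0,\dots,z^{n-1}\in Z$ such that each $z^k$ avoids the set attached to
$k$ and to the other $z^l$.
\end{itemize}

\emph{Measure.} Let the iterated integral in the order of \ref{1.1} be
$a$, and let the one in another order $\tau$ be $b$. By symmetry it
suffices to refute $a<b$. Suppose that $a<M<b$.

Let $Y=(2^\omega)^\omega$. For a partial function $g$ of some of the
variables $x_k$, we define a function $g^*$ of the corresponding variables
$y^k\in Y$. We substitute $y^k_l$ for $x_k$ and apply the operations
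$\liminf_{L}\Av_{l<L}$, one for each variable, in the order $\tau$. This
is defined if $g$ is defined on the whole countable grid given by the
$y^k$. We make two observations.

\begin{itemize}
\item[(i)] If each $y^k$ avoids a certain null set, determined by the
variables that are integrated after $x_k$ in the order $\tau$, then
$f^*(y^0,\dots,y^{n-1})=b$.
\item[(ii)] If $f^*_{k+1}(y^{k+1},\dots,y^{n-1})$ is defined, then
$f_k^*(y^k,\dots,y^{n-1})$ is defined for almost all $y^k$, is measurable
in $y^k$, and satisfies $\int f_k^*\,dy^k\le f^*_{k+1}$.
\end{itemize}

For (i), go from the outermost to the innermost variable of $\tau$. At
each step apply the strong law of large numbers for non-negative
identically distributed variables at each of the countably many points of
the grid given by the outer variables. For (ii), apply Fatou's lemma to
each $\liminf$ and linearity to each average.

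Put $h_k=\min(f_k^*,M)$. Then $h_n=a$, and $\int h_k\,dy^k\le h_{k+1}$
wherever $h_{k+1}$ is defined. Let $Z=Y^\omega$. Suppose that
$z^{k+1},\dots,z^{n-1}\in Z$ and that
$h_{k+1}(z^{k+1}_m,\dots,z^{n-1}_m)$ is defined for all $m$. By the strong
law for independent uniformly bounded variables, for almost all $z^k\in Z$
all the values $h_k(z^k_m,\dots,z^{n-1}_m)$ are defined and
\[
\limsup_{L}\Av_{m<L}
\bigl(h_k(z^k_m,\dots,z^{n-1}_m)-h_{k+1}(z^{k+1}_m,\dots,z^{n-1}_m)\bigr)
\le0 .
\]
Apply $(*)$ to the exceptional null sets, enlarged by those that (i) gives
for each $m$. By downward induction on $k$, all $n$ inequalities hold for
the resulting tuple. Adding them we get
\[
\limsup_L\Av_{m<L}h_0(z^0_m,\dots,z^{n-1}_m)\le a .
\]
By (i), every term on the left equals $M$, a contradiction.

\smallskip

\emph{Category.} Let $Z=(2^\omega)^\omega$, and suppose that
$f_{k+1}(z^{k+1}_m,\dots,z^{n-1}_m)$ is defined for all $m$. If the value
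at $m$ is $0$, then the corresponding section of $f_k$ is $0$ on a comeagre
set. If it is $1$, then the section is $1$ on a comeagre part of a
non-empty open set. So for comeagre many $z^k\in Z$, all the values
$f_k(z^k_m,\dots,z^{n-1}_m)$ are defined and
\[
\limsup_m f_k(z^k_m,\dots,z^{n-1}_m)=
\limsup_m f_{k+1}(z^{k+1}_m,\dots,z^{n-1}_m).
\]
Apply $(*)$ to the exceptional sets for two orders at once. Then both
final values equal $\limsup_m f(z^0_m,\dots,z^{n-1}_m)$.

\smallskip

\emph{The converse.} Let $F\colon2^\omega\to\I$ have no free pair, and
w.l.o.g.\ $x\in F(x)$ for all $x$. The vertical sections of
$\{(x,y)\mid y\in F(x)\}$ are in $\I$, and so are the complements of its
horizontal sections. Hence its characteristic function has the two
iterated values $0$ and $1$.
\end{proof}

\begin{fact}\label{1.3}
1) If $\unif(\I)<\cov(\I)$, then $\Fr_\I(1,2)$ holds.

2) If $\Fr_\I(1,2)$ holds, then $\cov(\I)>\aleph_1$ and
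$\unif(\I)<2^{\aleph_0}$.

3) If $\Fub(2)$ and $\KU(2)$ both hold, then $2^{\aleph_0}\ge\aleph_3$.
\end{fact}

\begin{proof}
1) Take $X\notin\I$ of least size, then
$y\notin\bigcup_{x\in X}(F(x)\cup\{x\})$, and then $x\in X\setminus F(y)$.

2) Otherwise $2^\omega$ is the union of a well-ordered increasing chain
in $\I$. Let $F(x)$ be the first member of the chain that contains $x$.
Then $F$ has no free pair.

3) By 2) and \ref{1.2},
$\aleph_1<\cov(\N)\le\unif(\M)<2^{\aleph_0}$.
\end{proof}

\section{Adding Reals with Prescribed Memories}\label{S2}

A \emph{pattern} consists of two disjoint infinite sets $I$ and $J$, its
sides, and a relation ${\rem}\subseteq(I\times J)\cup(J\times I)$ such
that for all $i\in I$ and $j\in J$ exactly one of $i\rem j$ and $j\rem i$
holds. We read $b\rem a$ as ``$a$ remembers $b$''. For
$s\subseteq I\cup J$ and $a\in I\cup J$, we write $s\rem a$ if $a\notin s$
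and $a$ remembers every member of $s$ that lies on the side opposite to
$a$. No transitivity is required, and cycles
$i\rem j\rem i'\rem j'\rem i$ are allowed.

\begin{theorem}\label{2.1}
Assume that $(I,J,\rem)$ is a pattern. Then there are a forcing $P$ and
$P$-names for reals $c_i$, $i\in I$, and $r_j$, $j\in J$, such that
\begin{itemize}
\item[$\alpha$)] $P$ is c.c.c.,
\item[$\beta$)] $|P|\le|I\cup J|^{\aleph_0}$,
\item[$\gamma$)] for every name $\dot N$ for a null set there is a
countable $s\subseteq I\cup J$ such that $\Vdash r_j\notin\dot N$ for all
$j\in J$ with $s\rem j$,
\item[$\delta$)] for every name $\dot M$ for a meagre set there is a
countable $s\subseteq I\cup J$ such that $\Vdash c_i\notin\dot M$ for all
$i\in I$ with $s\rem i$,
\item[$\varepsilon$)] the $r_j$ are forced to be pairwise distinct, and so
are the $c_i$.
\end{itemize}
\end{theorem}

We first draw the conclusion that we need. Call a side $S\in\{I,J\}$
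\emph{$(n,\mu)$-free} if for every
$s\colon[S]^n\to[I\cup J]^{\le\aleph_0}$ there is $H\in[S]^\mu$ such that
$s(u)\rem a$ for all $u\in[H]^n$ and $a\in H\setminus u$.

\begin{corollary}\label{2.2}
If $J$ is $(n,\mu)$-free, then $P$ forces $\Fr_\N(n,\mu)$. If $I$ is
$(n,\mu)$-free, then $P$ forces $\Fr_\M(n,\mu)$. Moreover $P$ forces
$2^{\aleph_0}=(|I\cup J|^{\aleph_0})^V$.
\end{corollary}

\begin{proof}
Let $\dot F$ name a map from $[2^\omega]^n$ to $\N$. For $u\in[J]^n$ let
$s(u)$ be given by $\gamma$) for the name $\dot F(\{r_j\mid j\in u\})$. If
$H$ is as above, then $\{r_j\mid j\in H\}$ is forced to be free. For $\M$
use $\delta$). The last claim follows from $\alpha$), $\beta$) and
$\varepsilon$).
\end{proof}

The proof of \ref{2.1} takes the rest of this section and the next one.

\begin{explanation}
Let each $c_i$ be a continuous function of those $r_j$ that it remembers,
and choose the $r_j$ independently at random. Then $r_j$ is independent of
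all the $c_i$ that do not remember it, taken together, and this will give
$\gamma$). If the functions are generic in the sense of category, we also
get $\delta$). However, we do not add the functions to the universe. They
serve only to define an ideal.
\end{explanation}

We call the members of $K=(I\cup J)\times\omega$ \emph{bits}. For
$t\subseteq K$ let $t_I=t\cap(I\times\omega)$ and
$t_J=t\cap(J\times\omega)$. A set or a bounded real function on $2^K$ is
\emph{Baire with support $t$} if $t$ is countable and the set or function
depends only on the restriction to $t$, in a Borel way. We then regard it
also as a set or function on $2^t$.

\begin{definition}\label{2.3}
Let $t\subseteq K$ be countable.

1) For $k=(i,n)\in t_I$, let $D^t_k$ be the countable discrete set of all
continuous functions $2^{t_J}\to2$ that depend only on bits $(j,m)$ with
$j\rem i$. Let $\Phi_t$ be the Polish space $\prod_{k\in t_I}D^t_k$.

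2) A $t$-stem is the restriction $p$ of a member of $\Phi_t$ to a finite
set. It determines a basic clopen set $[p]\subseteq\Phi_t$. The finite set
$\bits(p)$ consists of $\dom(p)$ and of the bits on which the functions
$p(k)$ depend.

3) For $\varphi\in\Phi_t$ and $r\in2^{t_J}$, let
$\hat\varphi(r)=r\cup\langle\varphi_k(r)\mid k\in t_I\rangle\in2^t$. Let
$\nu_\varphi$ be the image of the product measure under $\hat\varphi$.
\end{definition}

For clopen $C$ the map $\varphi\mapsto\nu_\varphi(C)$ is locally constant.
By the monotone class theorem, $\varphi\mapsto\int f\,d\nu_\varphi$ is
Borel for every bounded Borel $f$ on $2^t$. We shall often use that a
non-meagre Borel subset of $\Phi_t$ is comeagre in some $[p]$.

Let $t\subseteq t'$ be countable. Every $t$-stem can be read as a
$t'$-stem. For $\varphi\in\Phi_{t'}$ and $z\in2^{t'_J\setminus t_J}$ we
define $\varphi^z\in\Phi_t$ by $\varphi^z_k(r)=\varphi_k(r\cup z)$ for
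$k\in t_I$.

\begin{lemma}\label{2.4}
Let $t\subseteq t'$ be countable.

1) If $E\subseteq\Phi_t$ is comeagre, then comeagre many
$\varphi\in\Phi_{t'}$ satisfy $\varphi^z\in E$ for all $z$.

2) Let $f$ be a bounded Baire function with support $t$, and let
$\rho\in\mathbb R$. Then $\int f\,d\nu_\varphi\ge\rho$ holds for comeagre
many $\varphi\in\Phi_t$ iff it holds for comeagre many
$\varphi\in\Phi_{t'}$.
\end{lemma}

\begin{proof}
1) We may assume that $E$ is dense and open. Let $p$ be a $t'$-stem and
$d=\dom(p)\cap t_I$. Substituting the various $z$ into $p\res d$ gives
only finitely many $t$-stems $p_0,\dots,p_{m-1}$, all with domain $d$.
Treating them one after the other, and extending $q$ each time, we find a
single $t$-stem $q$ with domain disjoint from $d$ such that
$[p_l\cup q]\subseteq E$ for all $l<m$. Every $\varphi\in[p\cup q]$ has
$\varphi^z\in E$ for all $z$.

2) For $\varphi\in\Phi_{t'}$ we have
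\[
\int f\,d\nu_\varphi=\int\Bigl(\int f\,d\nu_{\varphi^z}\Bigr)dz .
\]
So 1) gives the forward implication. If the statement fails for $t$, then
for some $t$-stem $p$ we have $\int f\,d\nu_\psi<\rho$ for all $\psi$ in a
comeagre part $E$ of $[p]$. Apply 1) to $E\cup(\Phi_t\setminus[p])$. It
follows that $\int f\,d\nu_\varphi<\rho$ for comeagre many
$\varphi\in\Phi_{t'}$ extending $p$.
\end{proof}

\begin{definition}\label{2.5}
1) For a bounded Baire function $f$ with support $t$, we write
$f\succeq\rho$ if $\int f\,d\nu_\varphi\ge\rho$ for comeagre many
$\varphi\in\Phi_t$.

2) A Baire set $B$ with support $t$ belongs to $\Z$ if
$\nu_\varphi(B)=0$ for comeagre many $\varphi\in\Phi_t$.

3) $P$ is the algebra of Baire subsets of $2^K$ modulo $\Z$, without its
zero. The name $\dot x$ for a member of $2^K$ is given by
$\|\dot x(k)=1\|=\{x\mid x(k)=1\}/\Z$. We let $c_i=\dot x(i,\cdot)$ and
$r_j=\dot x(j,\cdot)$.
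\end{definition}

By \ref{2.4}, parts 1) and 2) do not depend on the choice of the support.
Hence $\Z$ is a proper $\sigma$-ideal. Item $\beta$) is clear.

We take $\alpha$) for granted until Section~\ref{S3}. Its proof there does
not use $\gamma$), $\delta$) or $\varepsilon$). By $\alpha$), the quotient
algebra is complete. Countable unions give suprema in it, so by induction
on Borel codes $\|\dot x\in B\|=B/\Z$ for every Baire set $B$. Given a
name $\dot y$ for a real, we can choose Baire sets representing the values
$\|\dot y(n)=1\|$. Thus:
\begin{equation}\label{read}
\begin{gathered}
\text{there are a countable $s\subseteq I\cup J$ and a Borel function
$h\in V$}\\
\text{such that }\Vdash\dot y=h(\dot x\res(s\times\omega)).
\end{gathered}
\end{equation}

\begin{proof}[Proof of $\gamma$)]
Cover $\dot N$ by a $G_\delta$ null set, and apply \eqref{read} to a name
for its code. The codes for such sets form a Borel set, so we may assume
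that every value $e$ of $h$ codes a null set $N_e$. Let $s\rem j$,
$t=(s\cup\{j\})\times\omega$, and
\[
B=\{x\mid x(j,\cdot)\in N_{h(x\res(s\times\omega))}\}.
\]
Let $\varphi\in\Phi_t$. Since $j\notin s$ and no $i\in s\cap I$ remembers
$j$, the restriction $\hat\varphi(r)\res(s\times\omega)$ does not depend
on $r(j,\cdot)$. By Fubini's theorem for Borel sets, $\nu_\varphi(B)=0$.
So $B\in\Z$.
\end{proof}

\begin{proof}[Proof of $\delta$)]
Apply \eqref{read} to a name for a sequence of dense open sets whose
intersection misses $\dot M$. This gives $s$. It now suffices to prove the
following. Let $h$ be a Borel function on $2^{s\times\omega}$ whose values
are dense subsets of $2^{<\omega}$ that are closed under extension, and let
$s\rem i$. Then
\[
B=\{x\mid\text{no initial segment of $x(i,\cdot)$ is in }
h(x\res(s\times\omega))\}\in\Z .
\]
Let $t=(s\cup\{i\})\times\omega$. As $i$ remembers all of $s\cap J$, we
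have $\Phi_t=\Phi_{s\times\omega}\times D^\omega$, where $D$ is the set of
\emph{all} continuous functions $2^{t_J}\to2$.

Fix $\psi\in\Phi_{s\times\omega}$, $\epsilon>0$ and $p\in D^m$. For each
$r\in2^{t_J}$, the string $p(r)\in2^m$ has an extension in
$h(\hat\psi(r))$. So there are $l$ and a Borel function
$\sigma\colon2^{t_J}\to2^l$ such that
$p(r)^\frown\sigma(r)\in h(\hat\psi(r))$ outside a set of measure
$<\epsilon/2$. Take a continuous $\sigma'\colon2^{t_J}\to2^l$ that agrees
with $\sigma$ outside a set of measure $<\epsilon/2$, and append its $l$
components to $p$. Every $\chi\in D^\omega$ that extends the result
satisfies $\nu_{(\psi,\chi)}(B)<\epsilon$.

Hence for every $\psi$ there are comeagre many $\chi$ with
$\nu_{(\psi,\chi)}(B)=0$. By the Kuratowski--Ulam theorem for Borel sets,
$B\in\Z$.
\end{proof}

For $\varepsilon$), note that $\{a\}\rem a'$ whenever $a\ne a'$ lie on the
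same side. Apply the last two arguments with $s=\{a\}$ to the singleton
$\{\dot x(a,\cdot)\}$.

\section{The Last Part of the Proof of \ref{2.1}: The Chain Condition}
\label{S3}

If some $i$ remembers uncountably many $j$, then there are uncountably
many pairwise incompatible stems. So we cannot simply amalgamate the stems
that witness that certain sets are outside $\Z$. We shall first trade the
stem for a finite average, and then use automorphisms.

For a finite $e\subseteq K$, let $\pi_e\colon2^K\to2^K$ flip the bits in
$e$. For countable $t\supseteq e$ and $\varphi\in\Phi_t$, define
$e\cdot\varphi\in\Phi_t$ by
\[
(e\cdot\varphi)_k(r)=\varphi_k(\pi_{e_J}r)+1_e(k)\pmod 2 .
\]
The map $\varphi\mapsto e\cdot\varphi$ is a homeomorphism of $\Phi_t$, and
$\widehat{e\cdot\varphi}(r)=\pi_e\hat\varphi(\pi_{e_J}r)$. Therefore
\begin{equation}\label{flip}
\nu_{e\cdot\varphi}(B)=\nu_\varphi(\pi_eB),\qquad\text{and}\qquad
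e\cdot[q]=[q]\ \text{ if }\ e\cap\bits(q)=\emptyset .
\end{equation}
In particular, $\Z$ is invariant under every $\pi_e$.

For a finite $w\subseteq K$ and $a\in2^w$, let $B_a$ be the set of those
$x$ that belong to $B$ after $x\res w$ is replaced by $a$. The operation
$B\mapsto B_a$ commutes with Boolean operations, and
\begin{equation}\label{section}
B_a\subseteq\bigcup_{e\subseteq w}\pi_eB .
\end{equation}
So $B\in\Z$ implies $B_a\in\Z$.

\begin{lemma}\label{3.1}
If $B$ is a Baire set and $B\notin\Z$, then there are a finite
$w\subseteq K$ and a non-empty $T\subseteq2^w$ such that
$\Av_{a\in T}1_{B_a}\succeq\frac34$.
\end{lemma}

\begin{proof}
Let $t$ be a support of $B$. If $\nu_\varphi(B)>0$, then by regularity
there is a clopen $C\subseteq2^t$ with
\begin{equation}\label{density}
\nu_\varphi(B\cap C)>\tfrac34\,\nu_\varphi(C).
\end{equation}
There are only countably many clopen sets. So there are one $C$ and a
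$t$-stem $p$ such that \eqref{density} holds for comeagre many
$\varphi\in[p]$. Extending $p$, we find a finite $w$ such that
$\bits(p)\subseteq w\subseteq t$, $w_I=\dom(p)$, and $C$ depends only on
$w$.

Each $z\in2^{w_J}$ determines a point
$a(z)=z\cup\langle p(k)(z)\mid k\in w_I\rangle$ of $2^w$. Let $T$ be the
set of those $a(z)$ that lie in $C$. By \eqref{density}, $T$ is not empty.
Let $t^-=t\setminus w$, which is a support of each $B_a$. For
$\varphi\in[p]$ and $r\in2^{t^-_J}$ we have
$\hat\varphi(r\cup z)=a(z)\cup\widehat{\varphi^z}(r)$, where
$\varphi^z\in\Phi_{t^-}$. Since all $z$ are equally likely,
\begin{equation}\label{average}
\frac{\nu_\varphi(B\cap C)}{\nu_\varphi(C)}
=\Av_{a\in T}\nu_{\varphi^{a\res w_J}}(B_a).
\end{equation}

Suppose that the conclusion fails for this $T$. Then there are rationals
$\rho_a$ with $\Av_{a\in T}\rho_a<\frac34$ and a $t^-$-stem $q$ such that
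the set
\[
E=\{\psi\in[q]\mid\nu_\psi(B_a)<\rho_a\text{ for all }a\in T\}
\]
is comeagre in $[q]$. Apply \ref{2.4}(1) to
$E\cup(\Phi_{t^-}\setminus[q])$. For comeagre many $\varphi\in[p\cup q]$,
all the $\varphi^z$ lie in $E$. For these $\varphi$ the value of
\eqref{average} is below $\frac34$, which contradicts \eqref{density}.
\end{proof}

\begin{lemma}\label{3.2}
$P$ is c.c.c.
\end{lemma}

\begin{proof}
Let $B^\xi\notin\Z$, $\xi<\omega_1$, be Baire sets with supports $t_\xi$.
Choose $w_\xi$ and $T_\xi$ by \ref{3.1}. After thinning out, the $w_\xi$
form a $\Delta$-system with root $w$, and there are bijections
$w_0\to w_\xi$ that fix $w$ pointwise and carry $T=T_0$ onto $T_\xi$. We
write $a^\xi\in T_\xi$ for the copy of $a\in T$.

Choose $\eta\ge\omega$ such that $w_\eta\setminus w$ is disjoint from
$\bigcup_{n<\omega}t_n$. We show that $B^n\cap B^\eta\notin\Z$ for some
$n<\omega$. Let $t$ be a countable set that includes $t_\xi\cup w_\xi$ for
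all $\xi\in\omega\cup\{\eta\}$, and let $\epsilon=2^{-|w_0|}/4$. By
regularity of the $\nu_\varphi$, and since there are countably many clopen
sets, there are a $t$-stem $q$ and clopen sets $C(a)\subseteq2^t$ such that
for comeagre many $\varphi\in[q]$,
\begin{equation}\label{approx}
\nu_\varphi\bigl((B^\eta)_{a^\eta}\mathbin{\triangle}C(a)\bigr)<\epsilon
\quad\text{for all }a\in T .
\end{equation}
Choose $n<\omega$ such that $v=w_n\setminus w$ contains no member of
$\bits(q)$ and no bit on which some $C(a)$ depends. For $a\in T$, the
functions $a^n$ and $a^\eta$ agree on $w$. Put $a^*=a^n\cup a^\eta$.

By the choice of $\eta$ we have $(B^n)_{a^*}=(B^n)_{a^n}$. Hence for
comeagre many $\varphi\in\Phi_t$,
\begin{equation}\label{first}
\Av_{a\in T}\nu_\varphi\bigl((B^n)_{a^*}\bigr)\ge\tfrac34 .
\end{equation}

By the choice of $n$ and by \eqref{section},
\[
(B^\eta)_{a^*}\mathbin{\triangle}C(a)\subseteq
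\bigcup_{e\subseteq v}\pi_e
\bigl((B^\eta)_{a^\eta}\mathbin{\triangle}C(a)\bigr).
\]
By \eqref{flip} and \eqref{approx}, this set has $\nu_\varphi$-measure
less than $2^{|v|}\epsilon\le\frac14$ for comeagre many $\varphi\in[q]$.
Using \eqref{approx} again, and the choice of $T_\eta$, we get for comeagre
many $\varphi\in[q]$ that
\begin{equation}\label{second}
\Av_{a\in T}\nu_\varphi\bigl((B^\eta)_{a^*}\bigr)
>\Av_{a\in T}\nu_\varphi\bigl((B^\eta)_{a^\eta}\bigr)-\epsilon-\tfrac14
\ge\tfrac14 .
\end{equation}

The left sides of \eqref{first} and \eqref{second} add up to more than
$1$. So for comeagre many $\varphi\in[q]$ there is $a\in T$ with
$\nu_\varphi((B^n\cap B^\eta)_{a^*})>0$. As $T$ is finite, one of the sets
$(B^n\cap B^\eta)_{a^*}$ is outside $\Z$, and then so is $B^n\cap B^\eta$.
This proves the lemma and finishes the proof of Theorem~\ref{2.1}.
\end{proof}

\section{Getting the Premises of \ref{2.2}}\label{S4}

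It remains to find suitable patterns. We use the following well-known
consequence of the Erd\H os--Rado theorem; see \cite{EHMR} for sharper
forms.

\begin{fact}\label{4.1}
Assume GCH. Let $\mu$ be infinite, $1\le n<\omega$ and
$|S|\ge\mu^{+\omega}$. Then every $D\colon[S]^n\to[S]^{\le\mu}$ has a free
set of size $\mu^+$.
\end{fact}

\begin{proof}
Well-order $S$. Colour each $(n+1)$-element set by the set of those $k$ for
which its $k$-th element belongs to the $D$-value of the remaining
elements. Take a homogeneous set of order type $\mu^{++}$. Suppose that
its colour contains some $k$. Choose $n$ of its elements so that $\mu^+$
others can be inserted in the $k$-th place. All of these lie in one value
of $D$, which is impossible.
\end{proof}

For all dimensions at once, a generic pattern works.

\begin{theorem}\label{4.2}
Assume GCH. Then there is a cofinality preserving forcing extension in
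which
\begin{itemize}
\item[$\alpha$)] $\Fr_\N(n,\aleph_1)$ and $\Fr_\M(n,\aleph_1)$ hold for
$1\le n<\omega$,
\item[$\beta$)] $\Fub(n)$ and $\KU(n)$ hold for $2\le n<\omega$,
\item[$\gamma$)]
$\cov(\N)=\unif(\N)=\cov(\M)=\unif(\M)=\aleph_{\omega+1}$ and
$2^{\aleph_0}=\aleph_{\omega\cdot2+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa=\aleph_{\omega+1}$, and let $I$ and $J$ be disjoint sets of
size $\kappa^{+\omega+1}=\aleph_{\omega\cdot2+1}$. Let $Q$ consist of the
partial functions $I\times J\to2$ of size $<\kappa$, ordered by extension.
It is ${<}\kappa$-closed and $\kappa^+$-c.c. In $V^Q$ we let $j\rem i$ if
the generic function has value $1$ at $(i,j)$, and $i\rem j$ otherwise.
Our model is the extension of $V^Q$ by the forcing $P$ of \ref{2.1} for
this pattern.

\smallskip

$\alpha$) By \ref{2.2} and by symmetry, it suffices to show that $J$ is
$(n,\aleph_1)$-free in $V^Q$. Let $q_0\in Q$, and let $\dot s$ name a
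function $[J]^n\to[I\cup J]^{\le\aleph_0}$. For each $u\in[J]^n$ fix a
maximal antichain $W_u$ of conditions that decide $\dot s(u)$. Let $D(u)$
be the set of those $j\in J$ that occur in a member of $W_u$. Then
$|D(u)|\le\kappa$. By \ref{4.1} there is $H\subseteq J$ of size
$\aleph_\omega$ that is free for $D$ and has no member occurring in $q_0$.

Call $q\in Q$ \emph{thin} if for every $i\in I$ that occurs in $q$ we have
$\{i\}\times H\subseteq\dom(q)$, and $q(i,j)=1$ for at most $n$ members
$j$ of $H$. By filling in zeros we extend $q_0$ to a thin condition.

Let $q$ be thin and $u\in[H]^n$. Take $q'\in W_u$ compatible with $q$, and
let $s(u)$ be the value of $\dot s(u)$ that it forces. Consider any
$i\in I$ that occurs in $q'$ or in $s(u)$, but not in $q$. Since
$D(u)\cap H\subseteq u$, the condition $q\cup q'$ is undefined on
$\{i\}\times(H\setminus u)$. For all these $i$, we fill the undefined part
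of $\{i\}\times H$ with zeros. The result is a thin extension of $q$ that
forces $\dot s(u)=s(u)$ and in which all members of $s(u)\cap I$ occur.

We do this for all $u\in[H]^n$ in turn and take unions at limits. After
$\aleph_\omega<\kappa$ steps we have a thin condition $q^*\supseteq q_0$.
By thinness, each of the sets
\[
D^*(u)=\{j\in H\mid j\in s(u),\text{ or }q^*(i,j)=1
\text{ for some }i\in s(u)\cap I\}
\]
is countable. By \ref{4.1} there is $H^*\in[H]^{\aleph_1}$ that is free
for $D^*$. Then $q^*$ forces $\dot s(u)\rem j$ for all $u\in[H^*]^n$ and
$j\in H^*\setminus u$.

\smallskip

$\beta$) follows from $\alpha$) and \ref{1.2}.

\smallskip

$\gamma$) Fix $J_0\in[J]^\kappa$ in $V$. Every set $s\subseteq I\cup J$ of
size $<\kappa$ in $V^Q$ belongs to $V$, so by density there is $j\in J_0$
with $s\rem j$. By \ref{2.1}$\alpha$) and $\gamma$), the set
$\{r_j\mid j\in J_0\}$ is not covered by fewer than $\kappa$ null sets.
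Hence $\unif(\N)\le\kappa\le\cov(\N)$. Symmetrically,
$\unif(\M)\le\kappa\le\cov(\M)$. Rothberger's inequalities now give
equality throughout. The size of the continuum is given by \ref{2.2}.
\end{proof}

Next we show that the bound in \ref{1.3}(3) is sharp.

\begin{theorem}\label{4.3}
Assume GCH. Then some c.c.c.\ forcing forces $\Fub(2)$, $\KU(2)$ and
$2^{\aleph_0}=\aleph_3$.
\end{theorem}

\begin{proof}
Let $E_0,E_1\subseteq\omega_2$ be disjoint stationary sets of ordinals of
cofinality $\omega_1$. Split the interval $[\omega_2,\omega_3)$ into two
unbounded sets $L_0$ and $L_1$. Choose clubs $C_\zeta\subseteq\omega_2$,
$\zeta\in L_0\cup L_1$, so that every club is $C_\zeta$ for unboundedly
many $\zeta$ in each of $L_0$ and $L_1$. Put $J=E_0\cup L_0$ and
$I=E_1\cup L_1$.

Of two ordinals on opposite sides, we let the larger remember the smaller,
with one exception: if $\alpha<\omega_2\le\zeta$ and $\alpha\in C_\zeta$,
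then $\alpha$ remembers $\zeta$. By symmetry, \ref{2.2} and \ref{1.2}, it
suffices to show that $J$ is $(1,2)$-free.

Let $s\colon J\to[I\cup J]^{\le\aleph_0}$. By Fodor's lemma there are a
stationary $S\subseteq E_0$ and $\gamma<\omega_2$ with
$s(\alpha)\cap\alpha\subseteq\gamma$ for all $\alpha\in S$. Let $C$ be the
club of all $\beta\in(\gamma,\omega_2)$ such that
$s(\alpha)\cap\omega_2\subseteq\beta$ for all $\alpha\in S\cap\beta$. For
$\alpha\in S$ we have $s(\alpha)\cap C\subseteq\{\alpha\}$, and therefore
$s(\alpha)\cap C\cap E_1=\emptyset$.

Choose $\zeta\in L_0$ above $\bigcup_{\alpha\in S}s(\alpha)$ with
$C_\zeta=C$. Then $s(\alpha)\rem\zeta$ for every $\alpha\in S$. Finally
choose $\alpha\in S$ that is above $s(\zeta)\cap\omega_2$ and belongs to
$C_{\zeta'}$ for all $\zeta'\in s(\zeta)\cap L_1$. Then also
$s(\zeta)\rem\alpha$.
\end{proof}

Theorem~\ref{4.2} already shows that the cardinal conditions are not
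necessary. Even their non-strict forms are not.

\begin{theorem}\label{4.4}
Assume GCH. Each of the following is forced, together with $\Fub(2)$,
$\KU(2)$ and $2^{\aleph_0}=\aleph_4$, by some c.c.c.\ forcing:
\begin{itemize}
\item[a)] $\cov(\N)=\unif(\M)=\aleph_2<\cov(\M)\le\unif(\N)$,
\item[b)] $\cov(\M)=\unif(\N)=\aleph_2<\cov(\N)\le\unif(\M)$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove a). For b), exchange the two sides of the pattern.

Let $J=\omega_2\times\omega_4$ and $I=I_0\cup I_1$, where
$I_0=[\omega_2]^{\aleph_0}$ and $I_1=[\omega_4]^{\aleph_2}$. A set
$A\in I_0$ remembers $(\alpha,\beta)$ iff $\alpha\in A$, and a set
$B\in I_1$ remembers $(\alpha,\beta)$ iff $\beta\in B$.

For every countable $s\subseteq I\cup J$ there is $A\in I_0$ with
$s\rem A$. By \ref{2.1}$\delta$), the set $\{c_A\mid A\in I_0\}$ is not
meagre, so $\unif(\M)\le\aleph_2$. For every $s$ of size at most
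$\aleph_2$ there is $B\in I_1$ with $s\rem B$, so $\cov(\M)>\aleph_2$. Now
\ref{1.3}(1) and \ref{1.2} give $\KU(2)$.

We show that $J$ is $(1,2)$-free. Let
$s\colon J\to[I\cup J]^{\le\aleph_0}$. Let $A(j)$ consist of
$\bigcup(s(j)\cap I_0)$ and of the first coordinates of the members of
$s(j)\cap J$. Let $B(j)=\bigcup(s(j)\cap I_1)$. Then $A(j)$ is countable,
$|B(j)|\le\aleph_2$, and $s(j)\rem(\alpha,\beta)$ whenever
$\alpha\notin A(j)$ and $\beta\notin B(j)$.

For each $\alpha<\omega_2$ there are $S_\alpha\in[\omega_4]^{\aleph_4}$
and a set $A_\alpha$ with $A(\alpha,\beta)=A_\alpha$ for all
$\beta\in S_\alpha$. Choose
$\alpha'\in[\omega_1,\omega_2)\setminus\bigcup_{\alpha<\omega_1}A_\alpha$,
and then $\alpha\in\omega_1\setminus A_{\alpha'}$. Fix
$S\in[S_\alpha]^{\aleph_3}$. Choose
$\beta'\in S_{\alpha'}\setminus\bigcup_{\beta\in S}B(\alpha,\beta)$, and
then $\beta\in S\setminus B(\alpha',\beta')$. The points $(\alpha,\beta)$
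and $(\alpha',\beta')$ are as required.

So $\Fub(2)$ holds by \ref{2.2} and \ref{1.2}. Finally, \ref{1.3}(2) gives
$\aleph_2\le\cov(\N)\le\unif(\M)\le\aleph_2$.
\end{proof}

\begin{remark}
Like the theorems in \cite{Friedman,Shipman}, our results concern the
equality of those iterated integrals that exist. A stronger property asks
that the iterated integrals of a bounded function exist and agree as soon
as all its sections are measurable, see \cite{RZ,CL}. We do not know
whether this property is consistent with its counterpart for category.
\end{remark}

\end{document}
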